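\documentclass[12pt]{article}
\usepackage{amsmath}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{{\rm Tr}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large The CP-odd Signature $\eta\to\pi\pi$ of a $\theta$ Vacuum State\\[1mm]
beyond Current Algebra}
\vskip1.0cm
{\Large Abstract:\\}
\end{center}
\noindent
The decays $\eta,\eta'\to\pi\pi$ were proposed in \cite{Z} as signatures of a
$\theta$ vacuum induced in heavy ion collisions. Their rates at finite $\theta$
have so far been computed at tree level. I derive the one-loop $\eta\to\pi\pi$
amplitude at arbitrary $\theta$, in vacuum and at finite temperature. It is the
topological charge density of the state times a factor which is fixed by
quantities known at $\theta=0$. For physical quark masses
$\Gamma(\eta\to\pi^+\pi^-)\simeq0.15~{\rm MeV}\,\sin^2\theta\,
M_\pi^4(0)/M_\pi^4(\theta)$, with an estimated uncertainty of $30\%$ from higher
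orders. I also show that, to first order in $m_{u,d}$ and to all orders in $m_s$
and $1/N_c$, the amplitudes for both $\eta$ and $\eta'$ are determined by the
ordinary $3\pi$ amplitudes at the soft pion point.

\section{Introduction}

It was suggested in \cite{BFZ} that a heavy ion collision may leave behind a
domain which behaves for some time as a vacuum with $\theta\neq0$; see also
\cite{KPT}. Zhitnitsky \cite{Z} singled out $\eta,\eta'\to\pi\pi$ as the main
signatures of this state. Using current algebra with $m_u=m_d$, he obtained
\begin{equation}\label{old}
\Gamma(\eta\to\pi\pi)\sim0.5~{\rm MeV}\,\sin^2\frac\theta2 .
\end{equation}

The amplitude at small $\theta$ goes back to \cite{CDVW}. At tree level it is
also known with $\eta$--$\eta'$ mixing \cite{PdR}, and for unequal masses at any
$\theta$ \cite{DV,DS}. The estimates for heavy ion collisions \cite{MS} and the
recent treatments \cite{recent} remain at this level. That is a serious
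limitation. The expansion parameter is $M_\eta^2/(4\pi F_\pi)^2$, and the pions
come out in the isoscalar S wave, where they rescatter strongly. In $\eta\to3\pi$
the one-loop terms multiply the rate by $2.4$ \cite{BG}.

One-loop results at $\theta\ne0$ exist for the vacuum energy \cite{Lu}, and for
meson masses and $\pi\pi$ scattering \cite{AF}. The closest work to the present
one is that of Wang, Guo, Lu and Zhou \cite{Wang}. They computed
$\eta\to\pi\pi+{\rm axion}$ to one loop for $m_u=m_d$ (see \cite{AG} for a
dispersive treatment of rescattering in that decay). An axion of zero momentum is
an infinitesimal $\theta$, so their amplitude implicitly contains the term linear
in $\theta$ at zero temperature. I claim no novelty for that term. An induced
domain, however, has $\theta\sim1$, and it need not be cold.

The goal of this paper is to obtain:\\
a) the one-loop $\eta\to\pi\pi$ amplitude to all orders in $\theta$, as a low
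energy theorem with no unknown constants, eqs.~(\ref{main})--(\ref{Delta2});\\
b) a relation for both $\eta$ and $\eta'$ which uses neither the expansion in
$m_s$ nor that in $1/N_c$, eq.~(\ref{soft});\\
c) the one-loop temperature dependence of the vertex, Section 2.5.\\
I have not found these results in the literature. They describe a state with
constant $\theta$. Whether a collision produces such a state is a separate
question which I do not address. Electromagnetic effects are neglected.

\section{Low Energy Physics of the $\theta$ World at One Loop}

\subsection{Effective action and the vacuum phases}

We use the three-flavor chiral lagrangian of Gasser and Leutwyler \cite{GL},
normalized so that $F_\pi\simeq92$ MeV. The relevant terms are
\begin{align}
{\cal L}={}&\frac{F^2}4\Tr(u_\mu u^\mu+\chi_+)
+L_4\Tr(u_\mu u^\mu)\Tr\chi_++L_5\Tr(u_\mu u^\mu\chi_+)\nonumber\\
&+L_6(\Tr\chi_+)^2+L_7(\Tr\chi_-)^2+\frac{L_8}2\Tr(\chi_+^2+\chi_-^2),\label{L}
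\end{align}
where $U=u^2=e^{i\Phi}$, $u_\mu=iu^\dagger\partial_\mu Uu^\dagger$ and
$\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u$. The remaining terms of
order $p^4$ are constant or contain at least four mesons. The vacuum angle sits
in the mass matrix,
\begin{equation}
\chi=2B\,{\rm diag}(m_ie^{i\phi_i})\equiv{\rm diag}(X_i+ia_i),\qquad
\phi_u+\phi_d+\phi_s=\theta .
\end{equation}

Chiral rotations change the $\phi_i$ at fixed sum. I choose them so that $U=1$ is
the minimum of the potential {\it including} its one-loop part. No meson can then
disappear into the vacuum, which shortens the calculation considerably. At tree
level $V=-\frac12F^2\sum X_i$, and the minimum has $a_u=a_d=a_s\equiv a$
\cite{DV}. The differences between the $a_i$ are therefore of order $p^4$.

Put $x=(X_u+X_d)/2$, $d=(X_u-X_d)/2$ and $y=X_s$. To leading order in $m_{u,d}$,
\begin{gather}
x=B\,m(\theta),\qquad a=\frac{2Bm_um_d\sin\theta}{m(\theta)},\qquad
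d=\frac{B(m_u^2-m_d^2)}{m(\theta)},\nonumber\\
m(\theta)=(m_u^2+m_d^2+2m_um_d\cos\theta)^{1/2}.\label{xad}
\end{gather}
The loop calculation does not rely on this approximation. We first take
$m_u=m_d$, so that $d=0$ and $a_u=a_d=a$, and restore $m_u\ne m_d$ in Section
2.3. For equal masses one must stay away from the immediate vicinity of
$\theta=\pi$, where the leading term in the pion mass vanishes. For physical
masses there is no such restriction. The tree level masses are
\begin{equation}\label{masses}
M_\pi^2=x,\qquad M_K^2=\frac{x+y}2,\qquad M_\eta^2=z\equiv\frac{x+2y}3 .
\end{equation}

We need the following result of \cite{GL}, which holds for any complex $\chi$.
Amplitudes through order $p^4$ are the tree graphs of
$\int{\cal L}+\frac i2\ln\det(D_\mu D^\mu+\sigma)$. Here
$D_\mu=\partial_\mu+[\Gamma_\mu,\,\cdot\,]$ acts on the octet,
$\Gamma_\mu=\frac12[u^\dagger,\partial_\mu u]$, and
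\begin{equation}\label{sigma}
\sigma_{ab}=\frac18\Tr\big([u_\mu,\lambda_a][\lambda_b,u^\mu]
+\chi_+\{\lambda_a,\lambda_b\}\big).
\end{equation}
Write $\sigma_{PQ}=M_P^2\delta_{PQ}+\sigma'_{PQ}$. Apart from terms with
$\Gamma_\mu$, the renormalized determinant adds to the lagrangian
\begin{equation}\label{det}
-F^2\sum_P\mu_P\sigma'_{PP}+\frac14\sum_{PQ}\sigma'_{PQ}J_{PQ}\sigma'_{QP}
-\frac16\sum_{PQR}C_{PQR}\,\sigma'_{PQ}\sigma'_{QR}\sigma'_{RP}+\dots
\end{equation}
The tadpole and bubble integrals are
\begin{align}
\mu_P&=\frac{M_P^2}{32\pi^2F^2}\ln\frac{M_P^2}{\mu^2},\\
J_{PQ}(s)&=-\frac1{16\pi^2}\Big[1+\int_0^1\!d\alpha\,
\ln\frac{\alpha M_P^2+(1-\alpha)M_Q^2-\alpha(1-\alpha)s-i0}{\mu^2}\Big].
\end{align}
The triangle is needed only on shell, with the $\eta$ attached to two equal
lines:
\begin{equation}
C_{PPR}=\frac1{16\pi^2}\int_{\alpha_i\ge0}
\frac{d^3\alpha\;\delta(1-\alpha_1-\alpha_2-\alpha_3)}
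{(1-\alpha_3)(M_P^2-\alpha_3x)+\alpha_3M_R^2-\alpha_1\alpha_2z-i0}.
\end{equation}
From now on the $L_i$ are the renormalized constants at the scale $\mu$.

\subsection{Goldstone bosons and the topological charge density}

Only pions and the $\eta$ appear as external particles, so we set
\begin{equation}
\Phi={\rm diag}(e+\vec v\cdot\vec\tau,\,-2e),\qquad
\vec v=\vec\pi/F,\qquad e=\eta/(\sqrt3F).
\end{equation}
This matrix commutes with $\chi$. In terms of order $p^4$ we may put $a_s=a$.
With $X={\rm diag}(x,x,y)$ one then has
\begin{equation}\label{chipm}
\chi_+=2(X\cos\Phi+a\sin\Phi),\qquad\chi_-=2i(a\cos\Phi-X\sin\Phi).
\end{equation}
In block form $\frac12\chi_+={\rm diag}(S+\vec W\cdot\vec\tau,\,S_s)$, where
\begin{align}
S&=(x\cos e+a\sin e)\cos v=x+ae-\tfrac12x(v^2+e^2)-\tfrac12aev^2+\dots,
\nonumber\\
\vec W&=(a\cos e-x\sin e)\,\vec v\,\frac{\sin v}v=(a-xe)\vec v+\dots,\label{SW}\\
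S_s&=y\cos2e-a\sin2e=y-2ae+\dots\nonumber
\end{align}
The lagrangian of order $p^2$ is
$F^2[\frac12(\partial\vec v)^2+\frac32(\partial e)^2+S+\frac12S_s]$. Its only
$\eta\pi\pi$ vertex comes from $S$ and equals $-\frac12F^2a\,ev^2$.

Through third order in the fields, eq.~(\ref{sigma}) gives
\begin{gather}
\sigma_{ij}=[S+(\partial\vec v)^2]\delta_{ij}-\partial v^i\!\cdot\partial v^j,
\qquad\sigma_{i8}=\frac{W^i}{\sqrt3},\qquad\sigma_{88}=\frac{S+2S_s}3,\nonumber\\
\sigma_K=\frac12(S+S_s+\vec W\cdot\vec\tau)
+\frac14(3\partial e+\partial\vec v\cdot\vec\tau)^2 .\label{blocks}
\end{gather}
The block $\sigma_K$ acts on the complex kaon doublet, so its traces count twice.

The connection $\Gamma_\mu$ plays no role. It is an isospin generator and starts
at second order in $\vec v$. It thus acts as an antisymmetric matrix within each
degenerate multiplet. Its trace vanishes, and so does its trace with the
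symmetric matrix $\sigma'$. Terms with two $\Gamma_\mu$ have four fields.

The first term of (\ref{det}) now reads, up to a constant,
\begin{equation}\label{tad}
-F^2\Big\{\mu_\pi[3S+2(\partial\vec v)^2]
+\mu_K[2S+2S_s+(\partial\vec v)^2+9(\partial e)^2]
+\frac{\mu_\eta}3(S+2S_s)\Big\}.
\end{equation}
Together with $L_4$ and $L_5$ it multiplies the kinetic terms by $F_\pi^2/F^2$
and $F_\eta^2/F^2$, where
\begin{align}
F_\pi/F&=1-2\mu_\pi-\mu_K+4[L_4(2x+y)+L_5x]/F^2,\nonumber\\
F_\eta/F&=1-3\mu_K+4[L_4(2x+y)+L_5z]/F^2.\label{FF}
\end{align}
These are the usual decay constants \cite{GL}, evaluated at the
$\theta$-dependent masses (\ref{masses}).

Next we need $q(\theta)=dV/d\theta$. In the convention of \cite{Z} this is
$-\la\theta|\frac{\alpha_s}{8\pi}G\tilde G|\theta\ra$. At $U=1$,
\begin{align}
V={}&-\tfrac12F^2(2x+y)+V_{\rm loop}-4L_6(2x+y)^2+4L_7(2a+a_s)^2\nonumber\\
&-2L_8(2x^2-2a^2+y^2-a_s^2),
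\end{align}
where $V_{\rm loop}$ depends only on the masses, and
$\partial V_{\rm loop}/\partial M_P^2=F^2\mu_P$ for each of the eight mesons.
Since the vacuum is stationary, a change of $\theta$ may be shared among the
$\phi_i$ in any way. Taking $\delta\phi_u=\delta\phi_d=\delta\theta/2$ gives
\begin{gather}
q=\frac12\Big(x\frac{\partial}{\partial a}-a\frac{\partial}{\partial x}\Big)V
=\frac{F^2a}2\Big[1+\kappa+\frac{16x(3L_7+L_8)}{F^2}\Big],\label{q}\\
\kappa=-3\mu_\pi-2\mu_K-\frac{\mu_\eta}3+\frac{16L_6(2x+y)}{F^2}.\nonumber
\end{gather}
The function $V(\theta)$ is known at one loop for arbitrary quark masses
\cite{Lu}. What matters here is that the same $\kappa$ will appear in the decay
vertex.

\subsection{$\eta\to\pi\pi$ decay}

Write the full on-shell vertex as $-\frac12F^2a\,(1+c)\,ev^2$. In terms of order
$p^4$ the kinematics $P^2=z$, $p_1^2=p_2^2=x$ amounts to the replacements
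\begin{equation}\label{shell}
(\partial\vec v)^2\to(x-z/2)\,v^2,\qquad
\partial e\cdot\partial v^i\to(z/2)\,ev^i .
\end{equation}
There are three kinds of contributions to $c$.

{\it Local terms.} The $ev^2$ parts of $\Tr\Phi^3$, $\Tr X\Phi^3$ and
$\Tr\Phi^2\,\Tr X\Phi$ are $6$, $6x$ and $4(x-y)$. By (\ref{shell}), that of
$\Tr\Phi(\partial\Phi)^2$ is $2x+z$. Inserting (\ref{chipm}) into (\ref{L}) gives
the cubic terms
\begin{align}
&2aL_5\Tr\Phi(\partial\Phi)^2-\tfrac43aL_6\Tr X\,\Tr\Phi^3\nonumber\\
&\quad-4aL_7(\Tr X\Phi^3+\Tr\Phi^2\,\Tr X\Phi)-\tfrac{16}3aL_8\Tr X\Phi^3 .
\end{align}
The tadpoles (\ref{tad}) rescale $S$ by $1-3\mu_\pi-2\mu_K-\mu_\eta/3$. Hence
\begin{equation}\label{cloc}
c_{\rm local}=\kappa+\frac{-4L_5(2x+z)+16L_7(5x-2y)+64L_8x}{F^2}.
\end{equation}

{\it Bubbles.} Let $\sigma^{(1)}$ and $\sigma^{(2)}$ be the linear and quadratic
parts of (\ref{blocks}). Each row of the following table adds
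$\frac12n\,\sigma^{(1)}\sigma^{(2)}J$ to the vertex. In the first row
$\sigma^{(2)}$ is averaged over the three pions.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$J$&$n$&$\sigma^{(1)}$&$\sigma^{(2)}$ on shell\\ \hline
$J_{\pi\pi}(z)$&3&$ae$&$(x/6-z/3)\,v^2$\\
$J_{KK}(z)$&4&$-ae/2$&$-z\,v^2/8$\\
$J_{\eta\eta}(z)$&1&$-ae$&$-x\,v^2/6$\\
$J_{\pi\eta}(x)$&2&$av^i/\sqrt3$&$-x\,ev^i/\sqrt3$\\
$J_{KK}(x)$&4&$av^i/2$&$(3z/4-x/2)\,ev^i$
\end{tabular}
\end{center}

{\it Terms with three CP-odd vertices.} These are absent at first order in
$\theta$. The triangle in (\ref{det}), with the same $\sigma^{(1)}$, gives
\begin{equation}
-\frac{a^3}2\,ev^2\Big[\frac13C_{\pi\pi\eta}-\frac13C_{\eta\eta\pi}
-\frac12C_{KKK}\Big].
\end{equation}
In addition, the bubbles with two $\sigma^{(1)}$ add
\begin{equation}\label{self}
\frac{a^2}{6F^2}(3J_{\pi\pi}+J_{KK}+J_{\eta\eta})\qquad\mbox{and}\qquad
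\frac{a^2}{6F^2}(2J_{\pi\eta}+3J_{KK})
\end{equation}
to the inverse propagators $p^2-M^2$ of the $\eta$ and the pion. Their
derivatives $J'=dJ/ds$ change the residues at the poles.

We now normalize the fields by (\ref{FF}) and (\ref{self}), and eliminate the
overall factor $a$ by (\ref{q}). The term $\kappa$ cancels. Using
$y-x=\frac32(z-x)$ we arrive at the main result:
\begin{equation}\label{main}
\boxed{\;A(\eta\to\pi^i\pi^j)=-\delta^{ij}\,
\frac{2\,q(\theta)}{\sqrt3\,F_\pi^2F_\eta}\,\big(1+\Delta+\Delta'\big)\;}
\end{equation}
where, with $x=M_\pi^2(\theta)$ and $z=M_\eta^2(\theta)$,
\begin{align}
F^2\Delta={}&-4L_5(z+2x)-48L_7(z-x)+48L_8x
+\Big(z-\frac x2\Big)J_{\pi\pi}(z)\nonumber\\
&-\frac z4J_{KK}(z)-\frac x6J_{\eta\eta}(z)+\frac{2x}3J_{\pi\eta}(x)
-\Big(\frac{3z}2-x\Big)J_{KK}(x),\label{Delta}\\[2mm]
\Delta'={}&\frac{4q^2}{F^6}\Big[\frac{C_{\pi\pi\eta}-C_{\eta\eta\pi}}3
-\frac{C_{KKK}}2-\frac{2J'_{\pi\eta}(x)+3J'_{KK}(x)}6\nonumber\\
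&\qquad\quad-\frac{3J'_{\pi\pi}(z)+J'_{KK}(z)+J'_{\eta\eta}(z)}{12}\Big].
\label{Delta2}
\end{align}
The widths are
\begin{equation}\label{width}
\Gamma(\eta\to\pi^+\pi^-)=2\,\Gamma(\eta\to\pi^0\pi^0)
=\frac{|A|^2}{16\pi M_\eta}\Big(1-\frac{4M_\pi^2}{M_\eta^2}\Big)^{1/2}.
\end{equation}
For $m_u=m_d$ this is the complete one-loop amplitude. The poorly known constants
$L_4$ and $L_6$ do not occur in $\Delta$ or $\Delta'$.

Now let $m_u\neq m_d$. This changes $q(\theta)$ and $x(\theta)$ by factors of
order one, but it leaves the relation (\ref{main}) almost intact. Define
$a=(a_u+a_d)/2$ and $a_3=(a_u-a_d)/2$. Both $q$ and the amplitudes are invariant
under $u\leftrightarrow d$, which reverses the signs of $d$ and $a_3$. There is
therefore no term of first order in these two parameters. Moreover $a_3$ vanishes
at tree level and is odd in both $a$ and $d$, so $a_3\sim ad/(4\pi F)^2$.

It remains to see which scale divides $d$. A meson line ending in the vacuum
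would bring in $1/x$, but our choice of phases has removed such lines. Otherwise
$d$ enters through $\pi^0$--$\eta$ mixing, with angle $\sim d/(z-x)$, through the
kaon mass splitting, and through the vertices. The pion masses split only at
order $d^2/(z-x)$. Thus (\ref{main}) holds for unequal masses with a relative
error of order $d^2/M_K^4$, up to logarithms. By (\ref{xad}), $|d|\le M_\pi^2(0)$
for every $\theta$, so this parameter is below $0.6\%$.

The result can be checked in three independent ways.

i) It does not depend on $\mu$. One has $\mu\,dJ/d\mu=2/16\pi^2$, and the
coefficients of the five $J$'s in (\ref{Delta}) add up to $x-3z/4$. On the other
hand $\mu\,dL_i/d\mu=-\Gamma_i/16\pi^2$ with $\Gamma_5=3/8$, $\Gamma_7=0$,
$\Gamma_8=5/48$ \cite{GL}. The sum is
$2(x-\frac34z)+\frac32(z+2x)-5x=0$.

ii) It obeys Watson's theorem:
${\rm Im}\,\Delta=(2z-x)\sqrt{1-4x/z}/(32\pi F^2)$ is the leading order isoscalar
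S wave $\pi\pi$ phase at $s=M_\eta^2$.

iii) It contains $\eta$--$\eta'$ mixing. A heavy singlet of mass $M_0$ gives
$L_7=-F^2/(48M_0^2)$ \cite{GL}, hence a contribution $(z-x)/M_0^2$ to $\Delta$.
This is the first order term of the tree level factor
$\cos\vartheta-\sqrt2\sin\vartheta$ of \cite{PdR,MS}, with mixing angle
$\vartheta=-(z-x)/(\sqrt2M_0^2)$.

\subsection{$\eta'\to\pi\pi$ decay and a relation to all orders in $m_s$}

The $\eta'$ is too heavy for the expansion used above. A statement covering both
$P=\eta$ and $P=\eta'$ follows if we keep $m_s$ and $N_c$ fixed and expand only
in $m_{u,d}$. The meson $P$ is treated as a narrow state. The idea is the one
which relates the CP-odd $\pi NN$ coupling to baryon mass splittings
\cite{CDVW,MHK}: the CP-odd and the isospin breaking mass terms belong to the
same chiral multiplet.

Put $\phi_s=0$, which is allowed because only the two-flavor vacuum is now
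degenerate and needs to be aligned. For $\psi=(u,d)$, the aligned mass term is
\begin{equation}
{\cal H}_m=\frac{m(\theta)}2\,\bar\psi\psi
+\frac{m_u^2-m_d^2}{2m(\theta)}\,\bar\psi\tau^3\psi
+\frac{m_um_d\sin\theta}{m(\theta)}\,\bar\psi i\gamma_5\psi ,
\end{equation}
up to the sign convention for $\gamma_5$. Only the last term violates parity, and
only the second violates G parity. To first order in ${\cal H}_m$,
\begin{align}
|A(P\to\pi^+\pi^-)|_\theta&=\frac{m_um_d|\sin\theta|}{m(\theta)}\,
|\la\pi^+\pi^-|\bar\psi i\gamma_5\psi|P\ra|,\label{A2}\\
|A(P\to\pi^+\pi^-\pi^0)|_{\theta=0}&=\frac{m_d-m_u}2\,
|\la\pi^+\pi^-\pi^0|\bar\psi\tau^3\psi|P\ra|.\label{A3}
\end{align}
The matrix elements are taken at $m_u=m_d=0$ and do not depend on $\theta$.

Let the momentum of the $\pi^0$ in (\ref{A3}) go to zero. The axial current is G
odd, so it has no matrix element between two one-pion states or two one-$P$
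states. There are then no pole terms from the external legs. The soft pion
theorem (see \cite{KKNZ} for its use in $\eta\to3\pi$) leaves the commutator
alone:
\begin{equation}
\la\pi^+\pi^-\pi^0|\bar\psi\tau^3\psi|P\ra\to
-\frac i{F_\pi}\la\pi^+\pi^-|[Q_5^3,\bar\psi\tau^3\psi]|P\ra .
\end{equation}
With $Q_5^3=\frac12\int\psi^\dagger\gamma_5\tau^3\psi$ the commutator is
$-\bar\psi\gamma_5\psi$, the operator in (\ref{A2}). Introduce
\begin{equation}
r=\frac{m_u}{m_d},\qquad
\rho(\theta)=\frac{m(\theta)}{m(0)}\simeq\frac{M_\pi^2(\theta)}{M_\pi^2(0)} .
\end{equation}
Dividing (\ref{A2}) by (\ref{A3}) we obtain
\begin{equation}\label{soft}
|A(P\to\pi^+\pi^-)|_\theta=\frac{2rF_\pi}{1-r^2}\,\frac{|\sin\theta|}{\rho}\;
|A(P\to\pi^+\pi^-\pi^0)|_{\theta=0,\ p_{\pi^0}=0}\,.
\end{equation}
This holds at first order in $m_{u,d}$. It includes all orders in $m_s$ and
$1/N_c$, and so all mixing and rescattering effects. As a check, the current
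algebra amplitude for $\eta\to3\pi$ \cite{BG} has modulus
$B(m_d-m_u)/(\sqrt3F^2)$ at this point. Eq.~(\ref{soft}) then returns the tree
level value $|a|/(\sqrt3F)$.

The soft point has $(p_{\pi^+}+p_{\pi^-})^2=M_P^2$ and lies outside the physical
Dalitz plot. Reaching it requires a dispersive continuation of the kind developed
in \cite{CLLP}, which I have not performed. For the $\eta'$ the nearby $f_0(980)$
and $K\bar K$ threshold may also enhance the corrections in $m_{u,d}$. I
therefore give no numerical width for the $\eta'$.

\subsection{The vertex in a thermal pion gas}

In the imaginary time formalism the determinant has the same expansion
(\ref{det}), with frequency integrals replaced by Matsubara sums. The vertices
(\ref{blocks}) do not depend on the loop momentum, and $\Gamma_\mu$ dropped out
for reasons of flavor alone. At zero chemical potentials the derivation therefore
goes through step by step, with $V$ the free energy. I drop $\Delta'$, which is
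tiny (see below), and take the $\eta$ at rest in the gas.

The retarded on-shell vertex is then given by (\ref{main}) and (\ref{Delta}) with
thermal bubbles $J$. In $q$, $F_\pi$ and $F_\eta$ one makes the usual replacement
\cite{GLT}
\begin{equation}
\mu_P\to\mu_P+\mu_P^T,\qquad
\mu_P^T=\frac1{2F^2}\int\frac{d^3k}{(2\pi)^3}\frac{n(\omega)}\omega,\qquad
n(\omega)=\frac1{e^{\omega/T}-1}.
\end{equation}
The most important bubble acquires the term
\begin{equation}\label{JT}
J^T_{\pi\pi}(z)=\int\frac{d^3k}{(2\pi)^3}\,
\frac{2n(\omega)}{\omega\,(4\omega^2-z-i0)} .
\end{equation}

The result is simple for $M_\pi,T\ll M_\eta$. Thermal kaons and etas are then
exponentially rare, and the $\pi\eta$ bubble is suppressed by $x/z$.
Eq.~(\ref{JT}) becomes $-4F^2\mu_\pi^T/z$, so $\Delta$ changes by $-4\mu_\pi^T$.
By (\ref{FF}), $1/F_\pi^2$ changes by the fraction $+4\mu_\pi^T$. The two
effects cancel, and
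\begin{equation}\label{AT}
\frac{A(T)}{A(0)}=\frac{q(\theta,T)}{q(\theta,0)}=1-3\mu_\pi^T
\;\longrightarrow\;1-\frac{T^2}{8F^2}\qquad(M_\pi\ll T).
\end{equation}
One might instead insert the thermal $q$ and $F_\pi$ into the tree formula
$A\propto q/F_\pi^3$, in the spirit of \cite{MS}. That gives $1+3\mu_\pi^T$, a
correction of the wrong sign in this limit.

For the physical pion mass $\mu_\pi^T\simeq0.03$ at $T=120$ MeV. This sets the
size of the thermal terms, although at such a temperature the full integral
(\ref{JT}) should be used. Bose factors for the final pions and collisions with
the gas must be added to turn the vertex into a rate.

\section{Signatures of the $\theta$ Vacuum}

\subsection{The width}

The three constants in (\ref{Delta}) are fixed at $\theta=0$ by the one-loop
relations \cite{GL}
\begin{align}
\frac{F_K}{F_\pi}-1&=\frac{5\mu_\pi-2\mu_K-3\mu_\eta}4
+\frac{4(M_K^2-M_\pi^2)}{F^2}L_5,\nonumber\\
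\frac{2\hat m\,M_K^2}{(m_s+\hat m)M_\pi^2}-1&=\mu_\eta-\mu_\pi
+\frac{8(M_K^2-M_\pi^2)}{F^2}(2L_8-L_5),\\
4M_K^2-M_\pi^2-3M_\eta^2&=-2(4M_K^2\mu_K-M_\pi^2\mu_\pi-3M_\eta^2\mu_\eta)
\nonumber\\
&\quad-\frac{6(M_\eta^2-M_\pi^2)^2}{F^2}(12L_7+6L_8-L_5),\nonumber
\end{align}
where $\hat m=(m_u+m_d)/2$. I take $M_\pi=135$, $M_K=494.6$, $M_\eta=547.9$ MeV,
and put $F=F_\pi=92.2$ MeV in the corrections. The other inputs are the rounded
lattice values $F_K/F_\pi=1.193$, $m_s/\hat m=27.3$, $r=0.47$ \cite{FLAG}, and
the topological susceptibility $\chi_t=(75.5~{\rm MeV})^4$ \cite{GdC}. At
$\mu=770$ MeV this gives
\begin{equation}
10^3(L_5,L_7,L_8)=(1.175,\,-0.256,\,0.59),\qquad F_\eta/F_\pi-1=0.27 .
\end{equation}

Since $|a|\le2Bm_u$, the term $\Delta'$ is of order
$a^2/(4\pi FM_K)^2<10^{-3}$ and can be dropped. In the numerical estimate I also
give the prefactor of (\ref{main}) its leading shape $\sin\theta/\rho$, with the
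normalization fixed by $q'(0)=\chi_t$. The terms so neglected are of relative
order $m_{u,d}/m_s$ and $M_\pi^2/(4\pi F)^2$, at the level of several percent.
Then
\begin{equation}
A=A_0(1+\delta),\qquad
|A_0|=\frac{2\chi_t}{\sqrt3F_\pi^3}\frac{|\sin\theta|}\rho
=47.9~{\rm MeV}\,\frac{|\sin\theta|}\rho,\qquad\delta=\Delta-0.27 .
\end{equation}
To one-loop accuracy $\Gamma=\Gamma_0(1+2\,{\rm Re}\,\delta)$, where $\Gamma_0$
is (\ref{width}) with $A=A_0$. Shifting the physical masses according to
(\ref{masses}) and substituting in (\ref{Delta}), one finds for the $\pi^+\pi^-$
mode:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
&$M_\pi(\theta)$&$\delta$&$\Gamma_0\,\rho^2/\sin^2\theta$&
$\Gamma\,\rho^2/\sin^2\theta$\\ \hline
$\theta\to0$&135 MeV&$0.51+0.59i$&72 keV&147 keV\\
$\cos\theta=-r$&105 MeV&$0.47+0.63i$&77 keV&150 keV\\
$\theta\to\pi$&81 MeV&$0.44+0.65i$&80 keV&150 keV
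\end{tabular}
\end{center}
The corrections double the leading order width, and the last column is nearly
constant. Eq.~(\ref{old}) is thus replaced by
\begin{equation}\label{final}
\Gamma(\eta\to\pi^+\pi^-)\simeq(0.15\pm0.05)~{\rm MeV}\;
\frac{\sin^2\theta}{\rho^2(\theta)} .
\end{equation}
The error is the size of the known higher order term $|\delta|^2\Gamma_0$. It is
an estimate and not a bound.

At small $\theta$ the correction $\delta$ has three scale independent parts.
Mixing, that is $L_7$, gives $+0.41$. The rest of $\Delta$ gives $+0.37+0.59i$,
and $F_\eta\ne F_\pi$ gives $-0.27$. Tree level estimates with mixing contain
only the first part. They come out numerically close to (\ref{final}) because the
real parts of the other two largely cancel.

\subsection{Consequences for an induced domain}

Suppose now, as in \cite{Z}, that a collision produces a large and cold domain of
constant $\theta$.

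{\bf a.} The function $\sin^2\theta/\rho^2$ is the tree level shape \cite{DS},
and by (\ref{A2}) no correction in $m_s$ or $1/N_c$ alters it. It vanishes at
$\theta=\pi$, where (\ref{old}) is largest. Its maximum is $(1+r)^2$, at
$\cos\theta=-r$. Adding the two charge modes, (\ref{final}) gives
\begin{equation}
\max_\theta\Gamma(\eta\to2\pi)\simeq(0.5\pm0.15)~{\rm MeV}.
\end{equation}
Whatever the value of $\theta$, at most about $0.25\%$ of the $\eta$ mesons decay
in this way per fm/$c$ of proper time spent in the domain. If $\theta$ is
uniformly distributed over events, the mean of $\sin^2\theta/\rho^2$ is exactly
half its maximum, so the signal survives the average over events.

{\bf b.} Eliminating $\theta$ from (\ref{final}), with
$\epsilon=(1-r)/(1+r)\simeq0.36$, we get
\begin{equation}
\Gamma(\eta\to\pi^+\pi^-)\simeq(0.8\pm0.25)~{\rm MeV}\;
\frac{(1-\rho^2)(\rho^2-\epsilon^2)}{\rho^2}.
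\end{equation}
The two signatures of \cite{Z}, the lowered pion mass and the forbidden decay,
must lie on this curve. It has no adjustable parameter, and so it tests the
$\theta$ vacuum interpretation of either effect.

{\bf c.} By (\ref{main}) the width measures the topological charge density
$|q|$ of the domain, with an estimated theoretical error of $15\%$. By (\ref{AT})
the ratio $A/q$ receives no correction at leading order in a cool pion gas. The
emitted pions can still rescatter in the surrounding matter and smear the
$\pi\pi$ peak \cite{KR}. That effect depends on the dynamics of the collision and
is not included here.

\end{document}
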